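\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Aff}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\lev}{level}
\DeclareMathOperator{\conv}{conv}

\begin{document}
\title[The Hodge level of a Laurent polynomial]{The Hodge level of a Laurent polynomial and a conjecture of Katzarkov-Kontsevich-Pantev}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
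We bound the level of the mixed Hodge structure at infinity of a Laurent polynomial by an explicit invariant of its Newton polyhedron. The bound is attained by convenient nondegenerate polynomials. It holds for degenerate ones provided that no critical value escapes to infinity under perturbation, and it can fail otherwise. We deduce a necessary and sufficient condition for the conjecture of Katzarkov-Kontsevich-Pantev in the Gorenstein toric case, and we prove the conjecture for Givental's mirrors of a class of Fano complete intersections in every dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The \emph{mixed Hodge structure at infinity} of a regular function $f$ on a smooth variety $U$ is the limit of $H^k(U,f^{-1}(t))$ as $t\to\infty$. It is a global counterpart of the mixed Hodge structure on vanishing cycles, and for a tame function it can be read from the Brieskorn lattice \cite{Sab97,Sab06}. Katzarkov, Kontsevich and Pantev \cite[Conj.\,3.6]{KKP} conjectured that, for the mirror of a Fano manifold, the numbers given by its Hodge filtration agree with those given by its weight filtration. This amounts to asking that the structure be of Hodge-Tate type \cite{Sha,Sab18,QZ}. For mirrors of del Pezzo surfaces and Fano threefolds, see \cite{LP,Har,CP}.

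Sabbah \cite{Sab18} proved the conjecture for the Laurent polynomials $\sum_va_vx^v$, where $v$ runs over the vertices of a smooth Fano polyhedron and $a_v\neq0$. For simplicial polyhedra, Douai \cite{Dou} and Wang \cite{Wan24} related the question to the hard Lefschetz condition of Fernandez \cite{Fer} on the corresponding toric orbifold. For an arbitrary polyhedron, Wang \cite{Wan26} recently gave formulas for all the limit Hodge numbers, building on work of Raibaut \cite{Rai}, Matsui-Takeuchi \cite{MT} and Stapledon \cite{Sta}. These results on Laurent polynomials all assume nondegeneracy with respect to the Newton polyhedron. The polynomials mirror to non-toric Fano manifolds are usually degenerate, and in the degenerate case the polyhedron no longer determines the Hodge numbers.

We show that it still controls the \emph{level}, that is, the largest value of $|p-q|$ among the Hodge types $(p,q)$ that occur. For a lattice point $m$, let $\nu(m)$ be its Newton degree and let $d(m)$ be the dimension of the smallest cone of the Newton fan containing it. We call $f$ \emph{confined} if its critical values stay bounded when its coefficients are slightly perturbed (see Section~\ref{sec:review}\eqref{it:confined} for the precise definition). This is weaker than nondegeneracy: for a reflexive polyhedron, for instance, the facet polynomials may be arbitrarily singular. Our main result, Theorem~\ref{th:main}, gives for every confined $f$, in every cohomological degree and for each order of the monodromy eigenvalues separately, the bound
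\[
\lev\ \leq\ \max_m\bigl(d(m)-\lfloor\nu(m)\rfloor-\lceil\nu(m)\rceil\bigr),
\]
with equality if $f$ is convenient and nondegenerate. In the nondegenerate case this can also be extracted from the formulas just mentioned, although we do not use them. The main new point is the degenerate case.

It follows that, for a Gorenstein toric Fano variety, the conjecture holds for all confined mirrors if and only if the minimal log discrepancy along each orbit is at least half the codimension (Theorem~\ref{th:KKP}). For orbifolds this means that the isotropy representations are self-dual, and we list the weighted projective spaces with this property in all dimensions. The bound also gives the conjecture for Givental's mirrors of Fano complete intersections in toric manifolds, under the ampleness assumption of Section~\ref{sec:CI}. For such mirrors, Harder and Lee \cite{HL} treated the companion conjecture \cite[Conj.\,3.7]{KKP}, which compares the irregular Hodge numbers with the Hodge numbers of the Fano variety. Lastly, one would like the bound to hold for all Laurent polynomials, and we show that it does not (Proposition~\ref{prop:counter}).

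Section~\ref{sec:review} collects the facts we need. The bound is proved in Section~\ref{sec:level} and applied to the conjecture in Section~\ref{sec:KKP}.

\section{The mixed Hodge structure at infinity}\label{sec:review}
We work with mixed Hodge modules \cite{Sai}, and we index nearby cycles as for constructible complexes.

\begin{enumerate}
\item\label{it:level}
Let $H$ be a mixed Hodge structure with an automorphism of finite order. We denote by $H_e$ the substructure on which the eigenvalues have order exactly $e$. It is defined over $\QQ$. We set
\[
\lev H=\max\{|p-q| : h^{p,q}(H)\neq0\},\qquad \lev 0=-\infty .
\]
Thus $H$ is of Hodge-Tate type if and only if $\lev H\leq0$. An upper bound on $\lev H_e$ is preserved by subquotients, extensions, duality and Tate twists.

\item\label{it:KKP}
For a regular function $f$ on a smooth quasi-projective variety $U$, let $H^k(U,f)$ be the limit mixed Hodge structure of $H^k(U,f^{-1}(t))$ at $t=\infty$, with the action of the semisimple part of the monodromy. When the monodromy is unipotent, the conjecture of \cite{KKP} that we consider is the equality
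\begin{equation}\label{eq:KKP}
\dim\gr^p_{F_{\mathrm{irr}}}H^k_{\mathrm{DR}}(U,d+df)=\dim\gr^W_{2p}H^k(U,f)\quad\text{for all }p,k,
\end{equation}
where $F_{\mathrm{irr}}$ is the irregular Hodge filtration. As in \cite{QZ}, $W$ is the weight filtration of the limit. If $f$ is proper, or weakly tame on an affine variety, it is the monodromy filtration centered at $k$ used in \cite{KKP,Sab18} (see \cite{Sab97,Sab06,Sha}). The left-hand side equals $\dim\gr^p_FH^k(U,f)$ by \cite[Th.\,1.1.1]{QZ}. Hence \eqref{eq:KKP} holds if and only if $H^*(U,f)$ is of Hodge-Tate type \cite[Prop.\,4.2.5]{QZ}.

\item\label{it:Phi}
There is a triangulated functor $\Phi=\psi_{1/t}\Pi$ on complexes of mixed Hodge modules on $\Aff^1$ which kills the constant ones and sends $Rf_*\QQ_U$ to a complex with cohomology $H^*(U,f)$, up to a shift \cite[\S\S2.3,\,4.1]{QZ}. For a function $w$ on a possibly singular variety $Y$ with dualizing complex $\omega_Y$, we set $\Phi(Y,w)=\Phi(Rw_*\omega_Y)$. We say that $(Y,w)$ is \emph{Tate} if the cohomology of $\Phi(Y,w)$ is of Hodge-Tate type with unipotent monodromy. This property does not change if $Y$ is multiplied by a torus. Moreover:
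\begin{enumerate}
\item for $Z$ closed in $Y$, there is a distinguished triangle $\Phi(Z,w)\to\Phi(Y,w)\to\Phi(Y\smallsetminus Z,w)$;
\item $\Phi(Y'\times\Aff^1,\mathrm{pr}_2)=0$ for any $Y'$;
\item (Cayley trick) for $h_1,\dots,h_k\in\cO(Y)$, the complexes $\Phi(Y\times\Aff^k,w+\sum y_ih_i)$ and $\Phi(\{h_1=\dots=h_k=0\},w)$ agree up to a shift and a Tate twist.
\end{enumerate}
Property (c) follows from (a) and (b): where $h_i\neq0$, the function $w+\sum y_jh_j$ can replace $y_i$ as a coordinate.

\item\label{it:Newton}
From now on $M=\ZZ^n$, $U=\operatorname{Spec}\CC[M]$, and $f=\sum_{m\in A}a_mx^m$ is nonconstant, with all $a_m\neq0$. Its Newton polyhedron is $\Delta=\conv(A\cup\{0\})$. We write $f_\gamma$ for the truncation of $f$ to a face $\gamma$. The faces not containing $0$ are said to be \emph{at infinity}. We say that $f$ is nondegenerate along such a face $\gamma$ if $f_\gamma$ has no critical point in $U$, and \emph{nondegenerate} if this holds for all faces at infinity. We say that $f$ is \emph{convenient} if $0$ is interior to $\Delta$. A convenient nondegenerate $f$ is tame, and $H^k(U,f)=0$ for $k\neq n$ (see \cite[\S2]{Sab18}).

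The cones over the faces at infinity, together with $0$, form a fan $\Sigma$. Let $\nu$ be the function on $|\Sigma|$ which is linear on each cone and equals $1$ on the faces at infinity. For $m\in M\cap|\Sigma|$, let $d(m)$ be the dimension of the cone whose relative interior contains $m$. We set
\[
\delta(m)=d(m)-\lfloor\nu(m)\rfloor-\lceil\nu(m)\rceil,\qquad
\delta_e=\max\{\delta(m) : \nu(m)\text{ has denominator }e\},
\]
with $\max\emptyset=-\infty$. Note that $\delta_1\geq\delta(0)=0$.

\item\label{it:confined}
For $b\in\CC^A$, set $f_b=\sum b_mx^m$. We say that $f$ is \emph{confined} if there are $R>0$ and a neighbourhood $B$ of $a$ in $\CC^A$ such that, for all $b\in B$ and all faces $\gamma\ni0$ of $\Delta$ (including $\Delta$), the critical values of $f_{b,\gamma}$ have modulus at most $R$. If $f$ is convenient, only $\gamma=\Delta$ occurs.
\end{enumerate}

\begin{lemma}\label{lem:confined}
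A nondegenerate Laurent polynomial is confined. If $\Delta$ is reflexive, it suffices that $f$ be nondegenerate along the faces of dimension at most $n-2$.
\end{lemma}

\begin{proof}
Suppose that $f$ is not confined. After replacing $f$ by a truncation to a face containing $0$, we find $b_k\to a$ and critical points $x_k$ of $f_{b_k}$ with $f_{b_k}(x_k)\to\infty$. We may assume that the image of $x_k$ in the projective toric variety of $\Delta$ converges to a point in the orbit of some face $\gamma$. Some monomial $x_k^m$, $m\in A$, is unbounded, so $0\notin\gamma$. Divide the equation $\sum_mb_{k,m}x_k^m\,m=0$ by $x_k^v$, for a vertex $v$ of $\gamma$, and pass to the limit. This gives a critical point of $f_\gamma$, and the first assertion follows.

In the reflexive case, $\gamma$ must then be a facet. Let $u$ be the integral linear form equal to $1$ on $\gamma$, so that $u\leq0$ on $A\smallsetminus\gamma$. The monomials $x^m$ with $u(m)\leq0$ are regular along the orbit of $\gamma$. Since $\sum u(m)b_{k,m}x_k^m=0$, the values
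\[
f_{b_k}(x_k)=\sum_{u(m)\leq0}(1-u(m))\,b_{k,m}x_k^m
\]
are bounded, a contradiction.
\end{proof}

\section{The level of a Laurent polynomial}\label{sec:level}
We fix $r\geq1$ such that $r\nu$ takes integral values on $M\cap|\Sigma|$. For a nonzero cone $\sigma\in\Sigma$, we set $M_\sigma=M\cap\RR\sigma$ and $U_\sigma=\operatorname{Spec}\CC[M_\sigma]$, and we extend $\nu|_\sigma$ linearly to $M_\sigma$. The group $\mu_r$ of $r$th roots of unity acts on $U_\sigma$ by $x^m\mapsto\zeta^{r\nu(m)}x^m$. The order of the character attached to $m$ is thus the denominator of $\nu(m)$. Let $f_\sigma$ be the truncation of $f$ to the face at infinity generating $\sigma$, and let
\[
Y_\sigma=\{f_\sigma=1\}\subset U_\sigma .
\]
This hypersurface is $\mu_r$-invariant, and it is smooth by Euler's relation.

\subsection{The hypersurfaces attached to the faces}
The following lemma is a form of a vanishing theorem of Mavlyutov \cite{Mav}. We recall the argument.

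\begin{lemma}\label{lem:van}
Let $V$ be a smooth projective toric variety and $L$ a nef equivariant line bundle with polyhedron $\Gamma$. If the part of weight $m$ of $H^b(V,\Omega^a_V\otimes L)$ is nonzero, then $m\in\Gamma$ and $a-b\leq c$, where $c$ is the dimension of the smallest face of $\Gamma$ containing $m$.
\end{lemma}

\begin{proof}
The sheaf $\Omega^a_V$ is resolved by Ishida's complex \cite[\S3.2]{Oda}. Its term of degree $b$ is $\bigoplus_{\dim\kappa=b}\bigwedge^{a-b}\kappa^\perp\otimes\cO_{V_\kappa}$, where $\kappa$ runs over the cones of the fan and $V_\kappa$ is the corresponding orbit closure. After tensoring with $L$, these terms have no higher cohomology. The weight $m$ occurs in $H^0(V_\kappa,L)$ exactly when $m\in\Gamma$ and $\kappa$ lies in the normal cone $C$ of $\Gamma$ at $m$. The space under study is therefore the $b$th cohomology of the complex with terms $\bigoplus_{\kappa\subset C,\ \dim\kappa=b}\bigwedge^{a-b}\kappa^\perp$.

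Let $V_C\subset V$ be the open toric subvariety defined by the cones $\kappa\subset C$. The complex above is the row of weight $2a$ in the spectral sequence of the filtration of $V_C$ by orbits, so its $b$th cohomology is $\gr^W_{2a}H^{a+b}(V_C)$. The cone $C$ is convex of codimension $c$. Hence $V_C\simeq\Gm^c\times V''$, where $V''$ is smooth and proper over an affine toric variety with a fixed point. Such a $V''$ has pure cohomology, because it is smooth and has the cohomology of its fibre over that point. The weights of $H^{a+b}(V_C)$ are thus at most $a+b+c$, and $2a\leq a+b+c$.
\end{proof}

The next proposition makes no assumption on $f$. The idea of controlling the Hodge types of a singular hypersurface by the order of poles is due to Deligne and Dimca \cite{DD}.

\begin{proposition}\label{prop:upper}
We have $\lev H^k_c(Y_\sigma)_e\leq\delta_e$ for all $\sigma$, $k$ and $e$.
\end{proposition}

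\begin{proof}
The Newton polyhedron of $f_\sigma-1$ is $\Delta_\sigma=\Delta\cap\sigma$. Choose a smooth projective toric compactification $V$ of $U_\sigma$ whose fan refines the normal fan of $\Delta_\sigma$. Then $f_\sigma-1$ is a $\mu_r$-invariant section of the nef line bundle $L$ with polyhedron $\Delta_\sigma$. Its zero divisor $Z$ may be singular or nonreduced, but it contains no orbit. Let $V'$ be an orbit closure and set $Z'=Z\cap V'$. The polyhedron of $L|_{V'}$ is a face of $\Delta_\sigma$. We first prove the bound for $H^k(V'\smallsetminus Z')$.

By \cite{DD}, $F^pH^k(V'\smallsetminus Z')$ is contained in the image of the $k$th hypercohomology of the complex
\[
\Omega^p_{V'}(Z')\longrightarrow\Omega^{p+1}_{V'}(2Z')\longrightarrow\Omega^{p+2}_{V'}(3Z')\longrightarrow\cdots,
\]
which starts in degree $p$. (Multiplicities in $Z'$ only enlarge this image.) Assume that $F^pH^k(V'\smallsetminus Z')_e\neq0$. Then there are $j\geq1$ and $m\in M_\sigma$, with $\nu(m)$ of denominator $e$, such that the weight $m$ occurs in $H^{k-p-j+1}(V',\Omega_{V'}^{p+j-1}\otimes L^j)$. By Lemma~\ref{lem:van}, $m\in j\Delta_\sigma$ and
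\[
2p+2j-2-k\leq c,
\]
where $c$ is the dimension of the smallest face of $j\Delta_\sigma$ containing $m$. There are two cases.
\begin{itemize}
\item If $\nu(m)=j$, then $c=d(m)-1$, so $2p-k-1\leq d(m)-2j=\delta(m)$.
\item If $\nu(m)<j$, then $c=d(m)$ and $j\geq\lfloor\nu(m)\rfloor+1$, so $2p-k-1\leq d(m)-1-2\lfloor\nu(m)\rfloor\leq\delta(m)$.
\end{itemize}
In both cases $2p\leq k+1+\delta_e$.

The weights of $H^k(V'\smallsetminus Z')$ are at least $k$. A type $(p,q)$ of the $e$-part with $p+q\geq k+1$ satisfies $p-q\leq\delta_e$ by the above, and $q-p\leq\delta_e$ by Hodge symmetry. The part of weight $k$ is the image of $H^k(V')$, which is of Hodge-Tate type with trivial action of $\mu_r$. Since $\delta_1\geq0$, the bound holds for $H^k(V'\smallsetminus Z')$, and by duality for $H^*_c(V'\smallsetminus Z')$.

By induction on $\dim O$, the exact sequences of compactly supported cohomology now give the bound for $H_c^*(O\smallsetminus Z)$, for every orbit $O$. It holds in particular for $U_\sigma\smallsetminus Y_\sigma$. It also holds for $U_\sigma$, hence for $Y_\sigma$.
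\end{proof}

\begin{lemma}\label{lem:lower}
Assume that $f$ is nondegenerate. Let $m$ be a lattice point in the relative interior $\sigma^\circ$ of a cone of dimension $d\geq1$, and let $e$ be the denominator of $\nu(m)$. If $e\geq2$ or $\delta(m)>0$, then $H^{d-1}(Y_\sigma)_e$ is nonzero and has level at least $\delta(m)$.
\end{lemma}

\begin{proof}
We may assume that $\nu(m)$ is minimal in its class modulo $\ZZ$ among the values of $\nu$ on $\sigma^\circ\cap M$. Let $J$ be the quotient of $\CC[\sigma\cap M]$ by the $d$ logarithmic derivatives of $f_\sigma$, graded by $\nu$. These derivatives form a system of parameters in a Cohen-Macaulay ring \cite{Kou}. Stanley's reciprocity therefore gives
\[
\sum_\beta\dim J_\beta\,z^{d-\beta}=(1-z)^d\sum_{m'\in\sigma^\circ\cap M}z^{\nu(m')}.
\]
So $J_\beta\neq0$ for $\beta=d-\nu(m)$, and $\beta>0$ by the assumption on $m$.

By Batyrev's theorem \cite{Bat}, for $j\geq1$, taking residues of the forms $x^{m'}(f_\sigma-1)^{-j}dx/x$ identifies the part of degree $j$ of the Jacobian ring of $x_0(f_\sigma-1)$ with $\gr_F^{d-j}$ of $H^{d-1}(Y_\sigma)/H^{d-1}(U_\sigma)$. This identification is $\mu_r$-equivariant. By Euler's relation the Jacobian ideal contains $x_0$, so the part of degree $j$ is $\bigoplus_{\lceil\beta'\rceil=j}J_{\beta'}$. It follows that $H^{d-1}(Y_\sigma)_e$ has a type $(p,q)$ with $p=d-\lceil\beta\rceil=\lfloor\nu(m)\rfloor$.

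If $e\geq2$, the inequality $p+q\geq d-1$ gives $q-p\geq\delta(m)$. If $e=1$, then $d\geq3$, and the class comes from $Y_\sigma/\mu_r$, which is open in the torus $U'$ with character lattice $\ker\nu\subset M_\sigma$. The part of weight $d-1$ of $H^{d-1}(Y_\sigma/\mu_r)$ comes from a smooth toric compactification of $U'$. It is zero, since the restriction factors through $H^{d-1}(U')$, which is pure of weight $2d-2$. Hence $p+q\geq d$, and again $q-p\geq\delta(m)$.
\end{proof}

\subsection{Degeneration to the faces}
We assume here that $\dim\Delta=n$. We call a cone of $\Sigma$ \emph{inner} if it is not contained in the boundary of $|\Sigma|$. Let $C_f$ be the complex of nearby cycles of $Rf_!\QQ_U$ at $t=\infty$. Its cohomology is the limit of $H^*_c(f^{-1}(t))$.

\begin{proposition}\label{prop:degen}
If $f$ is confined, then $C_f$ is an iterated extension of the complexes
\[
R\Gamma_c(Y_\sigma)\otimes\textstyle\bigwedge^i(M/M_\sigma)(-i)[-i]\qquad(\sigma\neq0\text{ inner},\ i\geq0),
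\]
each occurring once. The semisimple part of the monodromy acts on them through a generator of $\mu_r$ acting on $Y_\sigma$.
\end{proposition}

\begin{proof}
We make the base change $t=s^{-r}$. We will see that the monodromy around $s=0$ is unipotent, so that the semisimple part of the original monodromy is induced by $\mu_r$. All the constructions below are $\mu_r$-equivariant.

\emph{Step 1: a toric degeneration.} Let $\cX$ be the toric variety of the polyhedron
\[
Q=\{(m,l)\in\Delta\times\RR : l\geq r\nu(m)\}.
\]
It contains the torus $j:U\times\Gm\hookrightarrow\cX$, and the last coordinate defines a projective morphism $s:\cX\to\Aff^1$. The orbits in $s^{-1}(0)$ correspond to the bounded faces of $Q$, which lie over the polyhedra $\Delta_\sigma$ and over the faces at infinity. The orbit attached to $\Delta_\sigma$ is $U_\sigma$, with the action of $\mu_r$ defined above. We compute $\Psi=\psi_s(j_!\QQ)$ along each orbit.

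Suppose first that the face lies over the boundary of $\Delta$. Then the orbit is contained in a toric divisor on which $s$ is not identically zero. The corresponding one-parameter subgroup $\lambda$ preserves $s$. The maps $\lambda(\varepsilon)$, $\varepsilon\in[0,1]$, extend to $\varepsilon=0$ on the affine chart of the orbit. They preserve the local Milnor fibre and its intersection with the toric boundary, and $\lambda(0)$ sends the former into the latter. The relative cohomology of this pair vanishes, so $\Psi=0$ on the orbit.

The remaining orbits are the $U_\sigma$ with $\sigma$ inner. Here $s$ vanishes on every toric divisor through $U_\sigma$, and we have
\[
(M\oplus\ZZ)\big/\{(m,r\nu(m)):m\in M_\sigma\}\simeq M/M_\sigma\oplus\ZZ\,(0,1).
\]
The local Milnor fibre is therefore the product of a contractible set with the compact torus whose character lattice is $M/M_\sigma$. Its cohomology is a quotient of $H^*(U)$. Hence $\mathcal H^i\Psi|_{U_\sigma}$ is the constant variation $\bigwedge^i(M/M_\sigma)\otimes\QQ(-i)$, on whose fibre the monodromy and $\mu_r$ act trivially.

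\emph{Step 2: the universal family.} The lattice points $(0,0)$ and $(m,r)$, $m\in A$, define sections $z_*$ and $z_m$ of the line bundle attached to $Q$. They have no common zero, since these points include the vertices of $Q$. Set
\[
\cY=\Bigl\{\sum b_mz_m=z_*\Bigr\}\subset\cX\times\CC^A .
\]
At each point of $\cY$ some $z_m$ is nonzero, so the projection $\rho:\cY\to\cX$ is smooth. The map $\pi=(b,s):\cY\to\CC^A\times\Aff^1$ is proper. For $s\neq0$, the stalk of $K=R\pi_*\rho^*j_!\QQ$ at $(b,s)$ is $R\Gamma_c(f_b^{-1}(s^{-r}))$. Nearby cycles commute with smooth pull-back and proper push-forward, so $\psi_sK=R\pi_*\rho^*\Psi$.

The fibre $\pi^{-1}(a,0)$ meets $U_\sigma$ along $Y_\sigma$ for $\sigma\neq0$, and it misses the point attached to $\sigma=0$. Filtering by orbits and then by the cohomology sheaves of $\Psi$, we see that the stalk $(\psi_sK)_a$ has the form stated in the proposition. It remains to show that the base change morphism
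\begin{equation}\label{eq:bc}
(\psi_sK)_a\longrightarrow\psi_s\bigl(K|_{\{a\}\times\Aff^1}\bigr)=C_f
\end{equation}
is an isomorphism. This can be checked on the underlying complexes of vector spaces.

\emph{Step 3: base change.} Let $V$ be a smooth projective toric compactification of $U$ whose fan refines the normal fan of $\Delta$. Regard $f_b-t$ as a section of the nef line bundle with polyhedron $\Delta$, and let $\cZ\subset V\times\CC^A\times\Aff^1_t$ be its zero locus. This is a vector bundle over $V$. The preimages $\cZ_O$ of the orbits are thus the strata of a normal crossing divisor and of its complement $\cZ_U$. Let $\varpi:\cZ\to\CC^A\times\Aff^1_t$ be the projection, and let $K'$ be the direct image by $\varpi$ of the extension by zero of $\QQ_{\cZ_U}$. On $s\neq0$, $K$ is the pull-back of $K'$.

By \cite[Prop.\,5.4.4]{KS}, a covector $\xi$ in the microsupport of $K'$ annihilates the image of $d(\varpi|_{\cZ_O})$ at some point of some stratum. Let $\gamma$ be the face of $\Delta$ attached to $O$. If $0\notin\gamma$, the equation of $\cZ_O$ does not involve $t$, so $\xi$ vanishes in the direction of $t$. If $0\in\gamma$, then $\cZ_O$ is the graph of $f_{b,\gamma}$ over $O\times\CC^A$. Since $f$ is confined, $\varpi|_{\cZ_O}$ is then a submersion over $B\times\{|t|>R\}$, and there $\xi=0$.

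Over $B\times\{|t|>R\}$, the microsupport of $K'$ is therefore contained in the pull-back of $T^*B$. By \cite[Prop.\,5.4.5]{KS}, the cohomology sheaves of $K'$ are locally constant in the direction of $t$. Consequently, for a small punctured disc $D^*$ around $s=0$ with universal covering $\widetilde D^*$, the lift of $K$ to $B\times\widetilde D^*$ is the pull-back of a complex on $B$ \cite[Prop.\,2.7.8]{KS}. Both sides of \eqref{eq:bc} are the stalk of this complex at $a$.
\end{proof}

\subsection{The bound}
We can now prove the main result.

\begin{theorem}\label{th:main}
Let $f$ be a nonconstant Laurent polynomial in $n$ variables.
\begin{enumerate}
\item\label{it:main1} If $f$ is confined, then $\lev H^k(U,f)_e\leq\delta_e$ for all $k$ and $e$.
\item\label{it:main2} If $f$ is nondegenerate and $\dim\Delta=n$, then $\lev H^*(U,f)_e\geq\delta(m)$ for every lattice point $m$ interior to $|\Sigma|$ such that $\nu(m)$ has denominator $e$.
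\end{enumerate}
In particular, if $f$ is convenient and nondegenerate, $\lev H^n(U,f)_e=\delta_e$ for all $e$.
\end{theorem}

\begin{proof}
After splitting off a torus on which $f$ does not depend, we may assume that $\dim\Delta=n$. The cohomology of $U$ is of Hodge-Tate type with trivial monodromy. By Poincar\'e duality and the exact sequence of the pair $(U,f^{-1}(t))$, it follows that, for $(e,\ell)\neq(1,0)$, a type with $|p-q|=\ell$ occurs in $H^*(U,f)_e$ if and only if one occurs in $H^*(C_f)_e$. Part \eqref{it:main1} now follows from Propositions~\ref{prop:upper} and~\ref{prop:degen}.

For \eqref{it:main2}, note first that $H^n(U,f)_1\neq0$: it maps onto $H^n(U)$, because $f^{-1}(t)$ is affine of dimension $n-1$. We may thus assume that $e\geq2$ or $\delta(m)>0$. Let $\sigma_0$ be the cone with $m\in\sigma_0^\circ$; it is inner and nonzero. By Lemma~\ref{lem:lower} and duality, the level $\ell$ of $H_c^{\dim\sigma_0-1}(Y_{\sigma_0})_e$ satisfies $\ell\geq\max(\delta(m),0)$ and $(e,\ell)\neq(1,0)$. Consider the additive invariant
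\[
\epsilon(H)=\sum_p2^p\,h^{p,p-\ell}(H_e),
\]
extended to complexes by alternating sums. It is multiplied by $2$ under the twist $H\mapsto H(-1)$.

Let $\sigma$ be a nonzero cone of dimension $d$. Since $f$ is nondegenerate, $H^k_c(Y_\sigma)$ vanishes for $k<d-1$ and is isomorphic to $H_c^{k+2}(U_\sigma)(1)$ for $k>d-1$ \cite[\S3]{DK}. Hence $\epsilon(R\Gamma_c(Y_\sigma))=(-1)^{d-1}\epsilon_\sigma$, where $\epsilon_\sigma=\epsilon(H_c^{d-1}(Y_\sigma))\geq0$. Moreover $\epsilon_{\sigma_0}>0$. By Lemma~\ref{lem:confined}, Proposition~\ref{prop:degen} applies and gives
\[
\epsilon(C_f)=\sum_{\sigma\neq0\text{ inner}}(-1)^{\dim\sigma-1}\epsilon_\sigma\,(1-2)^{n-\dim\sigma}=(-1)^{n-1}\sum_{\sigma\neq0\text{ inner}}\epsilon_\sigma\neq0 .
\]
So a type with $|p-q|=\ell$ occurs in $H^*(C_f)_e$, and therefore in $H^*(U,f)_e$.
\end{proof}

\begin{corollary}\label{cor:unimod}
If, on each face at infinity, the exponents of $f$ form part of a basis of $M$, then $(U,f)$ is Tate.
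\end{corollary}

\begin{proof}
Linear independence implies that $f$ is nondegenerate. Moreover $\nu$ is integral and $d(m)\leq\nu(m)$, so $\delta_1=0$ and $\delta_e=-\infty$ for $e\geq2$.
\end{proof}

The convenient case of this corollary is Sabbah's theorem \cite{Sab18}. The case $e\geq2$ of Theorem~\ref{th:main} settles the question on twisted sectors raised in the last remark of that paper: for $f$ convenient and nondegenerate, the non-unipotent part of $H^n(U,f)$ is of Hodge-Tate type if and only if $d(m)\leq2\lfloor\nu(m)\rfloor+1$ whenever $\nu(m)\notin\ZZ$.

\section{On the conjecture of Katzarkov-Kontsevich-Pantev}\label{sec:KKP}

\subsection{The Gorenstein toric case}
Let $\Delta$ be a reflexive polyhedron, not necessarily simplicial, and let $X$ be the Gorenstein toric Fano variety with fan $\Sigma$. The function $\nu$ is integral. By Theorem~\ref{th:main}, every confined Laurent polynomial with Newton polyhedron $\Delta$ has unipotent monodromy at infinity.

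\begin{theorem}\label{th:KKP}
The following conditions are equivalent.
\begin{enumerate}
\item\label{it:K1} Equality \eqref{eq:KKP} holds for some nondegenerate $f$ with Newton polyhedron $\Delta$.
\item\label{it:K2} It holds for every confined $f$ with Newton polyhedron $\Delta$.
\item\label{it:K3} For each proper face $\gamma$ of $\Delta$ and each integer $k$ with $1\leq k\leq\frac12\dim\gamma$, the relative interior of $k\gamma$ contains no lattice point.
\item\label{it:K4} The minimal log discrepancy of $X$ at the generic point of each orbit is at least half the codimension of that orbit.
\end{enumerate}
If $X$ has isolated singularities, they are also equivalent to \eqref{eq:KKP} holding for \emph{every} $f$ with Newton polyhedron $\Delta$. If $\Delta$ is simplicial, they are equivalent to the self-duality of the isotropy representations of the orbifold $X$ at its torus-fixed points.
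\end{theorem}

\begin{proof}
The minimal log discrepancy at the generic point of the orbit of $\sigma$ is the minimum of $\nu$ on $\sigma^\circ\cap M$. Thus \eqref{it:K3} and \eqref{it:K4} both say that $2\nu(m)\geq d(m)$ for all $m$, that is, $\delta_1=0$. Nondegenerate polynomials exist and are confined. The equivalence of the four conditions therefore follows from Theorem~\ref{th:main} and Section~\ref{sec:review}\eqref{it:KKP}.

If the singularities are isolated, the faces of dimension at most $n-2$ are unimodular simplices. Every $f$ is nondegenerate along them, hence confined by Lemma~\ref{lem:confined}.

Assume now that $\Delta$ is simplicial, and let $v_1,\dots,v_n$ be the vertices of a facet. The isotropy group is $M/\sum\ZZ v_i$. Its elements $g$ are represented by the lattice points $m=\sum c_iv_i$ with $0\leq c_i<1$, and $g$ has eigenvalues $e^{2\pi\sqrt{-1}\,c_i}$. Adding some $v_i$ to a point of the cone lowers $\delta$, so it suffices to test the inequality $2\nu\geq d$ on these points. Set $((c))=c-\lfloor c\rfloor-\frac12$ for $c\notin\ZZ$, and $((c))=0$ for $c\in\ZZ$. Then
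\[
\nu(m)-\tfrac12d(m)=\sum_i((c_i)),
\]
and this sum changes sign when $g$ is replaced by $g^{-1}$. So $\delta_1=0$ if and only if the sum vanishes for all $g$ and all facets, which is the condition of \cite{Fer}. It clearly vanishes for a self-dual representation. Conversely, if it vanishes for all powers of $g$, Davenport's identity \cite{Dav}
\[
\sum_{j\geq1}\frac{\mu(j)}j\,((jc))=-\frac1\pi\sin2\pi c,
\]
where $\mu$ is the M\"obius function, gives $\sum_i\sin2\pi c_i=0$. The character of the representation is then real, so the representation is self-dual.
\end{proof}

The last step is a version of the terminal lemma of White and Morrison-Stevens (see \cite[\S5]{Rei}). In dimension three, condition \eqref{it:K3} says that no facet has an interior lattice point. For example, if $X$ is a terminal Gorenstein toric Fano threefold, \eqref{eq:KKP} holds for all nonzero coefficients at the vertices. This includes the polynomial $\sum_vx^v$, which is degenerate along the facet attached to each node of $X$.

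For weighted projective spaces, low-dimensional lists appear in \cite{Dou}. Self-duality gives the answer in all dimensions.

\begin{corollary}\label{cor:wps}
Let $X=\mathbb P(q_0,\dots,q_n)$, where the weights have greatest common divisor $1$ and divide their sum. Let $d$ be the largest weight and $n_j$ the number of weights equal to $j$. The conditions of Theorem~\ref{th:KKP} hold if and only if $d\leq2$ or $(n_1,\dots,n_d)$ has one of the forms
\[
(a,a,b),\quad(a,a+b,a,b),\quad(2a,3a,3a,2a,a),\quad(a,2a,2a,2a,a,a).
\]
\end{corollary}

\begin{proof}
Self-duality means that, modulo each weight, the multiset of weights is stable under a change of sign. This is automatic if $d\leq2$, so assume that $d\geq3$. Modulo $d$, it gives $n_j=n_{d-j}$ for $0<j<d$. Let $c$ be the smallest weight. Then $d-c$ is the largest weight less than $d$. We have $c<d-c$, since otherwise the only weights would be $c$ and $2c$, forcing $d=2$.

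If $j$ is a weight with $c<j<d$, so is $d-j$, and symmetry modulo $d-c$ shows that $j-c$ is a weight. Hence all weights are multiples of $c$. So $c=1$, and all of $1,\dots,d$ occur. Symmetry modulo $d$ and $d-1$ then gives $n_2=\dots=n_{d-2}=n_1+n_d$ if $d\geq4$. If $d\geq7$, symmetry modulo $d-2$ gives $n_2+n_d=n_{d-4}=n_2$, which is impossible. For $d=5$, symmetry modulo $3$ adds the condition $n_1=2n_5$. For $d=6$, symmetry modulo $4$ adds $n_1=n_6$. This yields the list, and each entry satisfies all the congruences.
\end{proof}

The labels of the exceptional affine Dynkin diagrams all have one of these forms; a similar symmetry of these labels is studied in \cite{BFM}.

\subsection{Complete intersections}\label{sec:CI}
Let $P$ be a smooth projective toric variety whose fan lies in $M_\RR$, with primitive ray generators $b_j$ and toric divisors $D_j$. Let $I_0,\dots,I_k$ be a partition of the set of rays into nonempty subsets, and set $L_i=\sum_{j\in I_i}D_j$. We assume that $L_1,\dots,L_k$ are nef and that $L_0$ is ample on $P$. A general complete intersection of type $(L_1,\dots,L_k)$ is then Fano, with anticanonical class $L_0$.

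For arbitrary $a_j\in\CC^*$, set $f_i=\sum_{j\in I_i}a_jx^{b_j}$. Givental's mirror \cite{Giv} is the function $f_0$ on $\{f_1=\dots=f_k=1\}\subset U$. To compactify its fibres, choose a smooth projective toric variety $V\supset U$ whose fan refines the normal fans of the polyhedra $\Delta_i=\conv(\{0\}\cup\{b_j\}_{j\in I_i})$. Regard
\[
h_0=f_0-t,\qquad h_i=f_i-1\quad(1\leq i\leq k)
\]
as sections of the corresponding nef line bundles. Let $Y\subset V\times\Aff^1_t$ be their common zero locus, with the proper function $w=t$. If $V$ is a crepant resolution of the toric variety of $\Delta_0+\dots+\Delta_k$, the canonical bundle of $Y$ is trivial, but we do not need this.

\begin{theorem}\label{th:CI}
For all $a_j\in\CC^*$, the variety $Y$ is smooth, the monodromy of $w$ at infinity is unipotent, and \eqref{eq:KKP} holds for $(Y,w)$.
\end{theorem}

\begin{proof}
Set $\tilde f=f_0+\sum_{i\geq1}y_ih_i$. Let $e_1,\dots,e_k$ be the basis of $\ZZ^k$ and $e_0=0$. The exponents of $\tilde f$ are the $(b_j,e_i)$ for $j\in I_i$ and the $(0,e_i)$ for $i\geq1$. They are the ray generators of the smooth fan of the total space of $\bigoplus_{i\geq1}\cO_P(-L_i)$.

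Let $\varphi_i$ be the piecewise linear function equal to $1$ on the $b_j$ with $j\in I_i$ and to $0$ on the others. The support of this fan is $\{(m,l):l_i\geq\varphi_i(m)\text{ for }i\geq1\}$, which is convex since the $L_i$ are nef. The function $\varphi_0(m)+\sum l_i$ equals $1$ on all the generators, and it is strictly convex with respect to the fan since $L_0$ is ample. So this fan is the Newton fan of $\tilde f$, and the exponents on each face at infinity form part of a basis. By Corollary~\ref{cor:unimod}, the truncation of $\tilde f$ to any face containing $0$ defines a Tate pair. (For the zero truncation this is clear.)

Let $O$ be an orbit of $V$. Choose a linear form $u$ whose maximum $c_i\geq0$ on $\Delta_i$ is attained exactly on the face attached to $O$, for each $i$. Write $h_i^u$ for the truncation of $h_i$ to that face. Up to a torus factor, the stratum $Y_O=Y\cap(O\times\Aff^1)$ is $\{h_0^u=\dots=h_k^u=0\}\subset U\times\Aff^1$.

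Suppose that $c_0>0$. These equations do not involve $t$, so $\Phi(Y_O,w)=0$. The polynomial $h_0^u+\sum y_ih_i^u$ is the truncation of $\tilde f$ to the face where $(u,c_0-c_1,\dots,c_0-c_k)$ attains its maximum $c_0$. This face is at infinity, so the exponents on it are linearly independent. A linear relation between the differentials of the $h_i^u$ at a common zero would give a relation between these exponents. The equations are therefore transverse.

Suppose that $c_0=0$. Then $Y_O$ is, up to a torus factor, $\{h_1^u=\dots=h_k^u=0\}\subset U$, with the function $w=f_0^u$. These equations are transverse for the same reason, since all the exponents of $\sum_{i\geq1}y_ih_i$ lie on the face at infinity $\sum l_i=1$. By the Cayley trick, it suffices to consider $f_0^u+\sum y_ih_i^u$ on $U\times\Aff^k$. This is the truncation of $\tilde f$ to the face where $(u,-c_1,\dots,-c_k)$ attains its maximum $0$. Its restriction to each torus orbit of $U\times\Aff^k$ is again a truncation to a face containing $0$. Hence $(Y_O,w)$ is Tate.

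Thus $Y$ is smooth, and $(Y,w)$ is Tate by Section~\ref{sec:review}\eqref{it:Phi}(a). We conclude by Section~\ref{sec:review}\eqref{it:KKP}.
\end{proof}

\subsection{Polynomials which are not confined}
The word ``confined'' cannot be removed from Theorem~\ref{th:main} or Theorem~\ref{th:KKP}, even if the monodromy is assumed to be unipotent.

\begin{proposition}\label{prop:counter}
Set $z=z_1z_2z_3z_4$ and consider, on $U=\Gm^5$, the polynomial
\[
f=\frac{(1+x)^3}x\,z+z_1+z_2+z_3+z_4+\frac1z .
\]
Its Newton polyhedron is reflexive and simplicial, and satisfies the conditions of Theorem~\ref{th:KKP}. The monodromy of $f$ at infinity is unipotent, but \eqref{eq:KKP} fails.
\end{proposition}

\begin{proof}
The vertices are the exponents of $x^2z$, $x^{-1}z$, $z_1,\dots,z_4$ and $z^{-1}$. Up to permutations of the $z_i$, the facets are defined by the integral linear forms
\[
(-2,1,1,1,-4),\qquad(1,1,1,1,-4),\qquad(0,1,1,1,-2).
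\]
They are simplices. Their isotropy groups have orders $1$, $2$ and $3$, and the last two are of transverse types $A_1$ and $A_2$. These representations are self-dual, which proves the first assertion.

The restriction of $f$ to $\{x=-1\}$ is Tate by Corollary~\ref{cor:unimod}. The functions $p=1/(1+x)$ and $q=x/(1+x)$ identify the complement with $\{p+q=1\}\subset\Gm^6$. Set $\eta=z/(p^2q)$. By the Cayley trick, we are led to
\[
\tilde f=\eta+z_1+\dots+z_4+z^{-1}+yp+yq-y
\]
on $\Gm^6\times\Aff^1$. Its restriction to $\{y=0\}$ is also Tate by Corollary~\ref{cor:unimod}. It therefore suffices to show that $H^*(\Gm^7,\tilde f)$ has unipotent monodromy and is not of Hodge-Tate type.

The nine exponents of $\tilde f$ generate $\ZZ^7$, and the relations between them are generated by
\[
\eta\,(yp)^2(yq)=y^3z_1z_2z_3z_4,\qquad z_1z_2z_3z_4\cdot z^{-1}=1 .
\]
A relation between exponents on a face at infinity has coefficients summing to zero. The only such relation, up to a scalar, involves all nine exponents. These cannot lie on one face at infinity, because of the second relation above. So the exponents on each face at infinity are linearly independent, and $\tilde f$ is nondegenerate.

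A facet at infinity thus omits two exponents. The two relations determine the values of its linear form on them, and both values must be less than $1$. The possibilities are:
\[
\begin{array}{c|ccccc}
\text{omitted}&(z_i,\eta)&(z_i,yq)&(z_i,yp)&(z_i,z^{-1})&(y,z^{-1})\\\hline
\text{values}&(-4,-1)&(-4,-1)&(-4,0)&(-2,-1)&(0,-4)
\end{array}
\]
Hence $\nu$ is integral, and the monodromy is unipotent by Theorem~\ref{th:main}\eqref{it:main1}. The exponent $m$ of $yz/p$ satisfies
\[
(yz/p)^3=\eta^2\,(yp)\,(yq)^2\,z_1z_2z_3z_4 .
\]
It is therefore interior to the cone over the last facet, with $d(m)=7$ and $\nu(m)=3$. By Theorem~\ref{th:main}\eqref{it:main2}, the level is at least $\delta(m)=1$.
\end{proof}

\begin{remark}
If $X$ has a crepant toric resolution, the conditions of Theorem~\ref{th:KKP} say that this resolution is semismall. Indeed, the minimum of $\nu$ on $\sigma^\circ\cap M$ is the smallest dimension of a cone of the resolution meeting $\sigma^\circ$, and the fibres over the orbit of $\sigma$ have dimension $\dim\sigma$ minus this number.

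For an individual degenerate polynomial, these conditions are only shown to be sufficient, and only in the confined case. We do not have a criterion for polynomials that are not confined, and we do not address the conjecture for mirrors of arbitrary Fano manifolds.
\end{remark}

\end{document}
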